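\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf THE W-BOSON MASS WITH MASSIVE\\[2mm] LIGHT FERMIONS}\\[10mm]
{\bf ABSTRACT}\\[5mm]
\begin{minipage}{13.5cm}
The highest known orders in the standard model prediction of $M_W$ treat every fermion except the t-quark as massless. We remove this approximation at first order in $\alpha$. The terms quadratic in the b and c masses are obtained with their large QCD logarithms summed to all orders, and the non-perturbative part of the $W$ self-energy is bounded on both sides by a positive sum rule. At fixed $G_\mu$, $M_Z$, $\alpha(M_Z)$ and $\overline{\rm MS}$ top mass we find $\delta M_W=-0.07(2)$ MeV, where the error is an estimate of the omitted QCD terms. Fixed-order evaluations of the b-quark term alone range from $-0.89$ to $+0.14$ MeV. If the top pole mass is the input, terms linear in the b and c masses enter at three and four loops and bring the shift to $-0.23(2)$ MeV. This equals the total error projected for $M_W$ at FCC-ee, although it is small compared with the present overall theoretical error.
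\end{minipage}
\end{center}
\vspace{6mm}

The comparison of the measured $W$ mass with the value that follows from muon decay is one of the sharpest tests of the electroweak radiative corrections (EWRC). In 1995 Kang and Kang [1] solved the mass relation [2] self-consistently and obtained $M_W=80.29(4)(2)$ GeV from the LEP data. With $m_t$ and $m_H$ measured and the two-loop EWRC complete [3,4], the prediction is now close to 80.36 GeV, with an estimated error of 4 MeV from higher orders [3].

Three developments have since changed the scale of the problem: (1) the leading fermionic three-loop terms [5] and the remaining terms of order $\alpha^2\alpha_s$ [6] have been computed, (2) the QCD corrections from the $(t,b)$ doublet have been carried from three loops [7] to four [8], and (3) FCC-ee is projected to measure $M_W$ with errors of 0.18 MeV (statistical) and 0.16 MeV (systematic) [9]. The new results of Refs.~[5,6,8] neglect all fermion masses but $m_t$. At this precision the neglect needs justification, since the value $4.7$ GeV used for the b mass in Ref.~[3] shifts $M_W$ by $-0.9$ MeV at one loop.

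The self-energies are known for arbitrary quark masses at two loops [10], and the $\rho$ parameter at three [11]. These results do not settle the matter. In terms of pole masses the two-loop b-quark term is as large as the one-loop term. The $\rho$ parameter is not sufficient, because the b-quark loop of the $Z$ is needed at $q^2=M_Z^2$. Moreover muon decay involves the $W$ self-energy at $q^2=0$, where the c-quark produces large logarithms and the lighter quarks are not perturbative at all.

In this paper we treat all of these effects together. We reduce the mass dependence to a few correlators, derive the two-loop constants that they require, sum the logarithms, and bound the hadronic remainder. The methods are established ones. Running masses were used to absorb the logarithms in $Z$ decay in Ref.~[12], and the contribution of $f_\pi^2$ to the weak boson masses was noticed in Ref.~[13]. What is new, to our knowledge, is the resummed mass dependence of $M_W$, the bound on its hadronic part, and the inclusion of the linear terms in the four-loop prediction.

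We write the mass relation as
\begin{equation}
M_W^2s_W^2=\frac{\pi\alpha}{\sqrt2G_\mu}(1+\Delta r),\qquad
c_W^2=1-s_W^2=\frac{M_W^2}{M_Z^2},
\end{equation}
and decompose the correlator of a vector or axial current as
\begin{equation}
i\int d^4x\,e^{iqx}\langle{\rm T}J^\mu(x)J^{\nu\dagger}(0)\rangle
=\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)T(q^2)+\frac{q^\mu q^\nu}{q^2}L(q^2).
\end{equation}
For a flavor-diagonal current we call the transverse functions $T_V$ and $T_A$. For a charged current we need their average, which we call $T_C$. Real parts are understood at timelike momenta. With $v^{-2}=\sqrt2G_\mu$ and $g_f=2I_3^f-4Q_fs_W^2$, let
\begin{align}
w&=\frac1{v^2}\sum T_C(M_W^2), &
z&=\frac1{4v^2}\sum_f\big[g_f^2T_V+T_A\big](M_Z^2),\nonumber\\
w_0&=\frac1{v^2}\sum T_C(0), &
\eta&=\frac{4s_W^2c_W^2}{v^2}\sum_{f\ne t}Q_f^2\,T_V(M_Z^2).
\end{align}
To first order in $\alpha$ one then has [2,7,8]
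\begin{equation}
\Delta r=\Delta\alpha+\frac{c_W^2}{s_W^2}(z-w)+w-w_0-\eta+\cdots .
\end{equation}
Here $\Delta\alpha$ is the physical shift of the coupling at $M_Z^2$, which we hold fixed. The dots stand for the bosonic terms, the top loop in the charge renormalization, and the flavor-singlet diagrams. Their dependence on the light masses begins at order $\alpha_s^2$.

Let $\delta$ denote the change from the perturbative result with massless light fermions. For each fermion we put $N=N_c/8\pi^2$ and
\[
t_C=\frac{\delta T_C}{N},\qquad t_V=\frac{\delta T_V}{4N},\qquad
t_H=\frac{\delta T_V+\delta T_A}{4N}.
\]
Eq.~(1) gives $\delta M_W/M_W=-s_W^2\,\delta\Delta r/[2(c_W^2-s_W^2)]$. Since $g_f^2-16s_W^4Q_f^2=1-8|Q_f|s_W^2$, the fermion $f$ contributes
\begin{equation}
\delta M_W^f=\lambda_f\Big\{t_C(M_W^2)-t_C(0)
+\kappa\big[t_C(0)-t_H(M_Z^2)+8|Q_f|s_W^2\,t_V(M_Z^2)\big]\Big\},
\end{equation}
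where $\kappa=c_W^2/(c_W^2-s_W^2)$ and $\lambda_f=NM_W/2v^2$.

The form of the mass dependence is fixed to all orders in $a=\alpha_s/\pi$. The correlators at $q^2=M_W^2$ and $M_Z^2$ obey the operator product expansion, whose use at these timelike momenta we take for granted. The charged $(t,b)$ correlator obeys the heavy-mass expansion also at $q^2=0$, since all its intermediate states contain a t-quark. In the $\overline{\rm MS}$ scheme the coefficients of both expansions are polynomials in the light masses [14]. They are even polynomials, because the substitution $f_R\to-f_R$, $m_f\to-m_f$ leaves the Feynman rules and all electroweak currents unchanged. The first operators have dimension four, and contribute to $T$ only at the level $m_b^4/M_Z^2$.

Thus, if the t-quark mass is the $\overline{\rm MS}$ mass $m_t=m_t(m_t)$, there is no linear term. Each of these correlators depends on a light quark through $m^2(\mu)$ with $\mu$ at the weak scale, and contains no $\ln m$. Apart from $\Delta\alpha$, the only quantity in (4) that is sensitive to long distances is $T_C(0)$ of the light doublets.

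At large momenta the $m^2$ terms are known [10,15]. With $m=m(\mu)$ and $\ell=\ln(-q^2/\mu^2)$ they read
\begin{align}
\delta T_V&=-4Nm^2\Big[1+a\Big(\frac83-2\ell\Big)\Big],\nonumber\\
\delta T_A&=4Nm^2\Big[1-\ell+a\Big(\frac{107}{12}-4\zeta_3-\frac{11}3\ell+\ell^2\Big)\Big].
\end{align}
For a light doublet $\delta T_C$ is proportional to $m_1^2+m_2^2$ by symmetry. Setting $m_1=m_2$ then shows that $t_C(M_W^2)=t_H(M_W^2)$ for each member.

The function $t_V$ is independent of $\mu$. The functions $t_H$ and $t_C$ have a momentum-independent divergence, which by the Ward identity is that of the $q^2$ term of the scalar correlator. They therefore satisfy $dt/d\ln\mu^2=\gamma m^2$, where [16]
\begin{equation}
\gamma=1+\frac53a+\Big(\frac{455}{72}-\frac{\zeta_3}2-\frac{n_f}3\Big)a^2 .
\end{equation}
The solution is $t(\mu_2)=t(\mu_1)+\Phi(\mu_1,\mu_2)$ with
\begin{equation}
\Phi(\mu_1,\mu_2)=\int_{\mu_1^2}^{\mu_2^2}\frac{d\mu^2}{\mu^2}\,\gamma\big(a(\mu)\big)\,m^2(\mu),
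\end{equation}
and the dependence on $\mu$ cancels in (5).

To continue to $q^2=M^2$ we use ${\rm Re}\,t(\ell-i\pi)=t-\frac12\pi^2t''+\cdots$, where primes are derivatives in $\ell$. For five flavors,
\[
\frac{dm^2}{d\ln\mu^2}=-2\Big(a+\frac{253}{72}a^2\Big)m^2,\qquad
\frac{da}{d\ln\mu^2}=-\frac{23}{12}a^2 .
\]
These give $t_H''=m^2(2a+\frac{122}9a^2)$ and $t_V''=-\frac{47}6m^2a^2$. Hence
\begin{align}
t_H(M^2)&=m^2(M)\,C_H+\Phi(M,\mu), &
C_H&=\Big(\frac{25}4-4\zeta_3-\pi^2\Big)a-\frac{61}9\pi^2a^2,\nonumber\\
t_V(M^2)&=-m^2(M)\,C_V, &
C_V&=1+\frac83a-\frac{47}{12}\pi^2a^2,
\end{align}
with $a=a(M)$. Of the three-loop terms we have kept only the non-singlet ones generated by the continuation.

We next need $T_C(0)$ at two loops in the same subtraction scheme. This is contained in Ref.~[10] in terms of pole masses, but a direct derivation is short. We work in Euclidean space with $d=4-2\epsilon$ and put $x=m_1^2$, $y=m_2^2$, $D_x(p)=p^2+x$. The symbol $\int_p$ is $16\pi^2$ times the $\overline{\rm MS}$ loop measure.

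The one-loop vector correlator is the integral of $-(N_c/d)\,{\rm Tr}\,\gamma_\mu S_1\gamma_\mu S_2$, where $S_i$ are the quark propagators. The gluon exchange supplies a factor $-g_s^2C_F/(p-k)^2$, with $g_s^2C_F/16\pi^2=a/3$. The axial correlator follows from $m_2\to-m_2$, so $T_C$ is the part even in $m_2$. The traces give
\begin{equation}
\frac{T_C(0)}N=\frac{2(d-2)}d\left[-\int_p\frac{p^2}{D_xD_y}
+\frac a3\int_p\int_k\frac{{\cal V}+{\cal S}+{\cal S}|_{x\leftrightarrow y}}{(p-k)^2}\right],
\end{equation}
where the vertex and self-energy diagrams are
\begin{align*}
{\cal V}&=-\frac{d\,xy+(d-4)p^2k^2+4(p\cdot k)^2+(d-2)(x+y)\,p\cdot k}
{D_x(p)D_y(p)D_x(k)D_y(k)},\\
{\cal S}&=\frac{2d\,xp^2-(d-2)(x-p^2)\,p\cdot k}{D_x(p)^2D_y(p)D_x(k)} .
\end{align*}

Define $A_u=\int_p1/D_u$ and
\[
I(u,u')=\int_p\int_k\frac1{D_u(p)D_{u'}(k)(p-k)^2},\qquad
B(u,u')=(u+u')I+A_uA_{u'} .
\]
Scaleless integrals vanish. An insertion of $p^2$, $p\cdot k$ or $(p\cdot k)^2$ in $I$ therefore gives $-uI$, $-B/2$ or $(u+u')B/4$, respectively. After partial fractions, ${\cal V}$ and ${\cal S}$ integrate to
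\[
\frac{2K(x,y)-K(x,x)-K(y,y)}{(x-y)^2}\quad\mbox{and}\quad
\frac{H(y)-H(x)-(y-x)H'(x)}{(x-y)^2},
\]
with
\begin{align*}
K(u,u')&=[d\,xy+(d-4)uu']\,I(u,u')+[u+u'-(1-\epsilon)(x+y)]\,B(u,u'),\\
H(u)&=-2d\,xu\,I(u,x)+(1-\epsilon)(x+u)\,B(u,x).
\end{align*}
The equal-mass integrals are $I(x,x)=-(1-\epsilon)P/x$ and $B(x,x)=-P$, where $P=A_x^2/(1-2\epsilon)$. By symmetry, their derivative in one argument is half the total derivative. We find
\begin{align*}
H(x)&=2(1-\epsilon)(d-1)xP,\qquad H'(x)=(1-\epsilon)(d-1)^2P,\\
K(x,x)&=-[(1-\epsilon+2\epsilon^2)x+(1-\epsilon)(d-1)y]P .
\end{align*}
Adding the terms, we obtain for arbitrary masses
\begin{align}
\frac{T_C(0)}N=\frac{2(1-\epsilon)}{2-\epsilon}\bigg\{&-\frac{xA_x-yA_y}{x-y}\nonumber\\
&+\frac a3\bigg[2I(x,y)-(x+y)\frac{(A_x-A_y)^2}{(x-y)^2}
+\xi\,\frac{A_x^2-A_y^2}{x-y}\bigg]\bigg\},
\end{align}
where $\xi=(5-14\epsilon+14\epsilon^2-4\epsilon^3)/(1-2\epsilon)$.

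For $y\ll x$ the standard one-scale integrals give
\begin{align*}
I(x,y)&=I(x,0)\Big[1-(1-2\epsilon)\frac yx\Big]-\frac{A_xA_y}x+O(y^2),\\
I(x,0)&=\frac{\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}{2\Gamma(1+\epsilon)}\,I(x,x).
\end{align*}
The terms $A_xA_y$ cancel in (11). No $y\ln y$ survives, in accord with the general argument above. The square bracket becomes
\[
\frac{A_x^2}x\big[3-5\epsilon+(4-2\zeta_2)\epsilon^2\big]
+\frac{yA_x^2}{x^2}\big[3-5\epsilon+(6+2\zeta_2)\epsilon^2\big].
\]
Mass renormalization multiplies the one-loop term by $1-2a(1-\epsilon)/\epsilon$. At $\mu^2=x$ we have $A_x=-x(1+\zeta_2\epsilon^2/2)/[\epsilon(1-\epsilon)]$ to the order needed, and so
\begin{gather}
\frac{T_C(0)}N=(x+y)\Big(\frac1\epsilon-\frac a{\epsilon^2}+\frac{5a}{6\epsilon}\Big)+xC_0+yC_1+O(y^2),\nonumber\\
C_0=\frac12+\Big(\frac{13}{12}-\frac23\zeta_2\Big)a,\qquad
C_1=\frac12+\Big(\frac74+\frac23\zeta_2\Big)a .
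\end{gather}
There are two checks. The poles are the same for $x$ and $y$ and reproduce the first two terms of (7). Also, at $y=x$ the finite part of (11) is $ax/6$. The $\rho$ parameter is then proportional to $2C_0-a/6=1+(2-\frac43\zeta_2)a=1-0.1932\,a$, which is the known result [8].

The last ingredient is the momentum dependence of the $(t,b)$ correlator. At one loop, with $M_u^2=(1-u)x+uy$,
\[
\frac{T_C(q^2)}N=\int_0^1du\,\big[2M_u^2-4u(1-u)q^2\big]\ln\frac{\mu^2}{M_u^2-u(1-u)q^2}.
\]
Differentiating in $y$ at $y=0$ gives $t_C(M_W^2)-t_C(0)=m_b^2F(r)$, where $r=M_W^2/m_t^2$ and
\begin{align}
F(r)&=2\int_0^1du\,u\Big[\frac{ur}{1-ur}-\ln(1-ur)\Big]\nonumber\\
&=-\Big(1+\frac1{r^2}\Big)\ln(1-r)-\frac1r-\frac12 .
\end{align}
This term is suppressed by $r$. We take it with $m_b(m_t)$ and count its $O(a)$ correction in the error.

We can now assemble (5). The b-quark is the lighter member of its doublet and is matched at $m_t$ with $C_1$. The c-quark is the heavier member and is matched at $m_c$ with $C_0$. With $\lambda$ the value of $\lambda_f$ for quarks, the results are
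\begin{align}
\delta M_W^b=\lambda\Big\{&F(r)\,m_b^2(m_t)+\kappa\Big[m_b^2(m_t)C_1-\Phi_b(M_Z,m_t)\nonumber\\
&-m_b^2(M_Z)C_H-\tfrac83s_W^2m_b^2(M_Z)C_V\Big]\Big\},\\
\delta M_W^c=\lambda\Big\{&t_H(M_W^2)-t_H(M_Z^2)-\tfrac{16}3\kappa s_W^2m_c^2(M_Z)C_V\nonumber\\
&+(\kappa-1)\Big[m_c^2(m_c)C_0+\Phi_c(m_c,M_Z)-m_c^2(M_Z)C_H\Big]\Big\},\\
\delta M_W^l=\frac\lambda3&m_l^2\Big\{-\ln c_W^2+(\kappa-1)\Big[\ln\frac{M_Z^2}{m_l^2}+\frac12\Big]-8\kappa s_W^2\Big\}.
\end{align}
Eq.~(16) is the one-loop result for a charged lepton. Eq.~(15) sums the three towers $a^n\ln^{n+1}$, $a^n\ln^n$ and $a^n\ln^{n-1}$ of $M_Z^2/m_c^2$. In (14) all logarithms of $m_b$ reside in the running mass. The s-quark in the $(c,s)$ doublet is described by (15) with $m_s^2$ as the overall factor, $C_1$ in place of $C_0$, and $\frac83$ in place of $\frac{16}3$.

There remain the currents $\bar ud$ and $\bar us$, for which $T_C(0)$ cannot be computed perturbatively. Since there are no massless hadrons, (2) has no pole at $q^2=0$, so that $T_C(0)=L(0)$. The spin-zero spectral function $\sigma={\rm Im}L/\pi$ is non-negative, and $L$ obeys a once-subtracted dispersion relation. Therefore
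\begin{equation}
X\equiv T_C(0)-L(-Q^2)=\int\frac{ds\,\sigma(s)\,Q^2}{s(s+Q^2)},\qquad
Y\equiv\frac{dX}{d\ln Q^2}=\int\frac{ds\,\sigma(s)\,Q^2}{(s+Q^2)^2}.
\end{equation}
The pion or kaon contributes $\frac12f_P^2m_P^2\,\delta(s-m_P^2)$ to $\sigma$, and hence $X_P=\frac12f_P^2Q^2/(Q^2+m_P^2)$ to $X$. All other states lie above $s_0=(m_P+m_\pi)^2$. There the ratio of the two kernels, $1+Q^2/s$, is at most $1+Q^2/s_0$. It follows that
\begin{equation}
X_P\le X\le X_P+(1+Q^2/s_0)\,Y .
\end{equation}

At $Q=3$ GeV the function $Y=N(m_1^2+m_2^2)(1+\frac{17}3a+\cdots)$ is perturbative [16]. The series is close to 2, and we replace it by 3 in the upper bound. We use $f_\pi=130.2$ MeV, $f_K=155.7$ MeV, $|V_{ud}|^2=0.948$, $|V_{us}|^2=0.050$ and, at 3 GeV, $m_{u,d,s}=2.0,\ 4.3,\ 85$ MeV. The two poles then give $0.0086$ GeV$^2$ and the continuum at most $0.0013$ GeV$^2$. The perturbative difference between $L(-Q^2)$ and the correlators at the weak scale adds $0.0001$ GeV$^2$. By (5) the sum is to be multiplied by $(\kappa-1)M_W/2v^2$, with the result
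\begin{equation}
2.3\ {\rm keV}\le\delta M_W^{\rm had}\le2.7\ {\rm keV}.
\end{equation}
The condensate corrections to the $(c,s)$ correlator are of dimension four, because the term $m_c\langle\bar ss\rangle$ cancels between $V$ and $A$. Their size, $\Lambda_{\rm QCD}^4/m_c^2$, corresponds to about 1 keV or less. At first order in $\alpha$, then, $\Delta\alpha$ is the only hadronic input that matters even at FCC-ee.

For the numerical evaluation we take [17] $v^2=60624$ GeV$^2$, $M_Z=91.188$ GeV, $M_W=80.36$ GeV, $m_t=162.5$ GeV, $m_b(m_b)=4.183$ GeV, $m_c(m_c)=1.273$ GeV, $m_s/m_c=1/11.8$, $m_\tau=1.777$ GeV and $\alpha_s(M_Z)=0.1180$. Then
\begin{gather*}
s_W^2=0.2234,\qquad \kappa=1.4038,\qquad \lambda=25.18\ {\rm keV/GeV^2},\\
F=0.3806,\qquad C_H(M_Z)=-0.411,\qquad C_V(M_Z)=1.046 .
\end{gather*}
The running parameters, evolved at four loops [18], are listed in Table~1. The integrals (8) are smooth enough for Simpson's rule and give, in GeV$^2$,
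\begin{gather*}
\Phi_b(M_Z,m_t)=9.63,\qquad \Phi_c(M_W,M_Z)=0.11,\\
\Phi_c(m_c,M_Z)=3.27+3.85=7.12,
\end{gather*}
where the last integral is split at $m_b$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
$\mu$ & $m_c$ & $m_b$ & $M_W$ & $M_Z$ & $m_t$\\ \hline
$\alpha_s(\mu)$ & 0.387 & 0.2246 & 0.1203 & 0.1180 & 0.1085\\ \hline
$m_b^2(\mu)$ (GeV$^2$) & & 17.50 & & 8.21 & 7.47\\ \hline
$m_c^2(\mu)$ (GeV$^2$) & 1.621 & 0.850 & 0.407 & 0.399 & \\ \hline\hline
\end{tabular}
\caption{Running coupling and masses used in Eqs.~(14) and (15).}
\end{center}
\end{table}

Term by term, (14) and (15) become
\begin{align*}
\delta M_W^b/\lambda&=2.84+\kappa\,(4.47-9.63+3.37-5.11)=-6.85\ {\rm GeV}^2,\\
\delta M_W^c/\lambda&=0.10-0.70+(\kappa-1)(0.81+7.12+0.16)=2.67\ {\rm GeV}^2 .
\end{align*}
All contributions are collected in Table~2. Their errors are estimates and not bounds. We add $\pm30a^2$ to each of $C_0$, $C_1$, $C_H$ and $C_V$, which is meant to cover also the singlet diagrams and the masses in internal quark loops. We multiply $F$ by $1\pm3a$, and combine these variations in quadrature. For comparison, the coefficient of $a^2$ in the $\overline{\rm MS}$ $\rho$ parameter is $-4.0$ [8]. The input errors and the neglected mixing with the third generation amount to a few keV. We obtain
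\begin{equation}
\delta M_W=-0.07\pm0.02\ {\rm MeV}\qquad(\overline{\rm MS}\mbox{ top mass}).
\end{equation}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|}\hline\hline
Source & $\delta M_W$ (keV)\\ \hline
b-quark, Eq.~(14) & $-173(19)$\\
c-quark, Eq.~(15) & $+67(8)$\\
$\tau$, Eq.~(16) & $+30$\\
s-quark and $\mu$ & $+1$\\
light hadrons, Eq.~(19) & $+2.5(2)$\\ \hline
Total with the $\overline{\rm MS}$ top mass & $-72(20)$\\ \hline
top pole mass, order $\alpha\alpha_s^2$ & $-66$\\
top pole mass, order $\alpha\alpha_s^3$ & $-96$\\ \hline
Total with the top pole mass & $-234(20)$\\ \hline\hline
\end{tabular}
\caption{Shift of the predicted $M_W$ relative to massless light fermions, at fixed $G_\mu$, $M_Z$, $\alpha$ and $\Delta\alpha$.}
\end{center}
\end{table}

The gain over fixed order is seen by re-expanding (14) with $m^2(\mu)=M^2[1-a(\frac83+2\ln(\mu^2/M^2))]$ for both quarks. For the pole masses $M_b=4.7$ GeV and $M_t=172.6$ GeV this gives
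\[
\delta M_W^b=\lambda M_b^2\,(-1.59+38.2\,a).
\]
The first term is $-0.89$ MeV. The sum is $-0.16$, $-0.09$ or $+0.14$ MeV when $\alpha_s$ is taken at $M_t$, $M_Z$ or $\sqrt{M_bM_Z}$. The first choice happens to lie near the resummed value, but the two-loop calculation by itself does not fix even the sign.

The situation is different when $M_t$ is the input, as it is in Refs.~[3,5,6]. The on-shell prediction is the $\overline{\rm MS}$ one with $m_t$ expressed through $M_t$, and we have shown that the latter has no term linear in a light mass. All linear terms at first order in $\alpha$ therefore come from the relation between $m_t$ and $M_t$. They are the leading mass effect in the on-shell scheme. At two loops this relation contains $\frac16\pi^2a^2(m_b+m_c)$ [19], so that $\Delta\rho$ acquires the relative correction $-\frac13\pi^2a^2(m_b+m_c)/M_t$.

At fixed $m_t$, the b and c masses raise $M_t$ by 11 MeV at two loops and by a further 16 MeV at three loops [20]. At fixed $M_t$ the prediction thus moves as if the top mass were lower by these amounts. With $\partial M_W/\partial M_t=6.0$ MeV/GeV [3] we get the terms of order $\alpha\alpha_s^2$ and $\alpha\alpha_s^3$ in Table~2. The correction to the on-shell four-loop prediction is then
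\begin{equation}
\delta M_W=-0.23\pm0.02\ {\rm MeV}\qquad(\mbox{top pole mass, through }\alpha\alpha_s^3).
\end{equation}
The linear terms continue beyond this order. Ref.~[20] estimates their sum in $M_t$ to be $80\pm30$ MeV, which would lower $M_W$ by another $0.3\pm0.2$ MeV. This part belongs to the definition of the pole mass. It is not included in (21) and is absent from (20).

In conclusion, we have determined how the predicted $W$ mass depends on the light fermion masses at first order in $\alpha$, with the large logarithms summed and the hadronic part bounded. A fixed-order spread of 0.3 MeV at two loops is replaced by an estimated error of 0.02 MeV. Eqs.~(20) and (21) are to be added to a prediction with massless light fermions, such as that of Ref.~[8]. If a calculation already contains $m_b$, as that of Ref.~[3] does, its b-mass term must first be removed. The on-shell shift is comparable to the leading fermionic $\alpha^3$ term of $-0.39$ MeV [5], and equals the combined FCC-ee error of 0.24 MeV. We stress that this improves one part of the prediction only. Mass effects at second order in $\alpha$ are in neither our result nor its error. Nor have we reduced the overall uncertainty of a few MeV, which requires the complete electroweak three-loop correction.

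\section*{References}
\begin{description}
\item[1.] K. Kang and S. K. Kang, {\it The W-boson mass and precision tests of the standard model}, BROWN-HET-940 (Rev.), SNUTP-94-59 (1995).
\item[2.] A. Sirlin, Phys. Rev. {\bf D22} (1980) 971.
\item[3.] M. Awramik, M. Czakon, A. Freitas and G. Weiglein, Phys. Rev. {\bf D69} (2004) 053006, and references therein.
\item[4.] For the $\overline{\rm MS}$ approach see G. Degrassi, P. Gambino and P. P. Giardino, arXiv:1411.7040; and S. P. Martin, arXiv:2203.05042.
\item[5.] L. Chen and A. Freitas, JHEP {\bf 07} (2020) 210; JHEP {\bf 03} (2021) 215.
\item[6.] I. Dubovyk, A. Freitas, J. Gluza and J. Usovitsch, arXiv:2603.06571.
\item[7.] K. G. Chetyrkin, J. H. K\"uhn and M. Steinhauser, Phys. Rev. Lett. {\bf 75} (1995) 3394; and T. Pati, N. Rana and A. Vicini, arXiv:2604.18516.
\item[8.] A. Maier and P. Marquard, arXiv:2610.08282.
\item[9.] FCC Collab., M. Benedikt et al., Eur. Phys. J. {\bf C85} (2025) 1468.
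\item[10.] A. Djouadi and P. Gambino, Phys. Rev. {\bf D49} (1994) 3499; {\bf D53} (1996) 4111 (E). See also B. A. Kniehl, Nucl. Phys. {\bf B347} (1990) 86.
\item[11.] J. Grigo, J. Hoff, P. Marquard and M. Steinhauser, Nucl. Phys. {\bf B864} (2012) 580; and J. Bl\"umlein et al., arXiv:1807.05287.
\item[12.] K. G. Chetyrkin and J. H. K\"uhn, Phys. Lett. {\bf B248} (1990) 359.
\item[13.] M. Weinstein, Phys. Rev. {\bf D8} (1973) 2511; and L. Susskind, Phys. Rev. {\bf D20} (1979) 2619.
\item[14.] V. A. Smirnov, {\it Applied Asymptotic Expansions in Momenta and Masses} (Springer, 2002).
\item[15.] K. G. Chetyrkin, R. Harlander, J. H. K\"uhn and M. Steinhauser, Nucl. Phys. {\bf B503} (1997) 339; and R. Harlander and M. Steinhauser, Eur. Phys. J. {\bf C2} (1998) 151.
\item[16.] K. G. Chetyrkin, Phys. Lett. {\bf B390} (1997) 309. For the Ward identities see D. J. Broadhurst, Phys. Lett. {\bf B101} (1981) 423.
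\item[17.] Particle Data Group, S. Navas et al., Phys. Rev. {\bf D110} (2024) 030001. The top masses are those used in Ref.~8.
\item[18.] T. van Ritbergen, J. A. M. Vermaseren and S. A. Larin, Phys. Lett. {\bf B400} (1997) 379; and K. G. Chetyrkin, Phys. Lett. {\bf B404} (1997) 161.
\item[19.] N. Gray, D. J. Broadhurst, W. Grafe and K. Schilcher, Z. Phys. {\bf C48} (1990) 673.
\item[20.] M. Beneke, P. Marquard, P. Nason and M. Steinhauser, arXiv:1605.03609, Sec.~5.
\end{description}
\end{document}
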